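\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\abv}{\vartriangleright}

\begin{document}

\title[Minimum super Arrovian domains]{The number of profiles needed for Arrow's theorem: sharp bounds for super Arrovian domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of strict preference profiles is super Arrovian if Arrow's impossibility theorem holds on it and on each of its supersets. Fishburn and Kelly raised the problem of determining the least size $\sigma(m,n)$ of such a set for $m$ alternatives and $n$ voters. Dasgupta solved it for two voters, and asymptotically for three alternatives.

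We solve the asymptotic problem for every number of alternatives: $\sigma(m,n)=\bigl(\frac{m}{m-2}+o(1)\bigr)2^n$ as $n\to\infty$, uniformly in $m\ge3$. The proof glues cyclic profiles along common comparisons and uses the resulting configurations in an almost optimal covering.

We also show that $\sigma(m,n)=2^n-1$ for every $n\ge2$ and all sufficiently large $m$.
\end{abstract}

\maketitle
\tableofcontents

%**********************************************************
\section{Introduction}

\subsection{Background}

Arrow's theorem assumes that society must aggregate every possible profile of individual rankings, although its proofs inspect only a small part of them. This paper is about how small that part can be.

Let $X$ be a set of $m\ge3$ alternatives and let $N=\{1,\dots,n\}$ be a set of $n\ge2$ voters. A \textbf{profile} is an $n$-tuple $p=(p_1,\dots,p_n)$ of linear orders on $X$. A \textbf{domain} is a nonempty set of profiles.

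\begin{definition}[Rules and dictators \cite{Arrow}]
A \textbf{rule} on a domain $\D$ is a map $f$ from $\D$ to the weak orders on $X$ with the following properties.
\begin{enumerate}[(1)]
\item (\textbf{Pareto}) If all voters rank $a$ above $b$ in $p$, then $a\succ b$ in $f(p)$.
\item (\textbf{Independence}) The restriction of $f(p)$ to $\{a,b\}$ depends only on the set of voters who rank $a$ above $b$ in $p$.
\end{enumerate}
A voter $i$ is a \textbf{dictator} if $f(p)=p_i$ for all $p\in\D$.
\end{definition}

Arrow's theorem \cite{Arrow} states that every rule on the domain of all profiles has a dictator. The same conclusion can hold on a small domain for trivial reasons and fail on a larger one. The next definition excludes this.

\begin{definition}[Super Arrovian domains \cite{FK}]
A domain $\D$ is \textbf{super Arrovian} if every rule on every domain containing $\D$ has a dictator. The least size of a super Arrovian domain is denoted by $\sigma(m,n)$.
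\end{definition}

\begin{example}
Each column below is a profile for two voters on $X=\{a,b,c\}$.
\[
\begin{array}{c|cccccc}
\text{voter }1 & abc & bac & bca & cba & cab & acb\\
\text{voter }2 & bca & cba & cab & acb & abc & bac
\end{array}
\]
In the first profile the Pareto property gives $b\succ c$, so $a\succsim b$ implies $a\succ c$. The six profiles arrange the six possible disagreements of the voters in a cycle of such implications. Hence voter $1$ wins all of them or voter $2$ does, and the domain is super Arrovian.
\end{example}

The study of $\sigma(m,n)$ was begun by Fishburn--Kelly \cite{FK}. They proved that $\sigma(3,2)=6$, that $\sigma(m,n)=o(4^n)$ for fixed $m$, and that $\sigma(m,n)$ grows at most polylogarithmically in $m$ for fixed $n$. Dasgupta \cite{Das} showed that $\sigma(m,n)$ has order $2^n$ for fixed $m$ and is bounded for fixed $n$. He also obtained the sharp results
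\[
\sigma(m,2)=\Bigl\lceil\frac{2m}{m-2}\Bigr\rceil,\qquad \sigma(3,3)=19,\qquad \lim_{n\to\infty}\frac{\sigma(3,n)}{2^n}=3 .
\]
Behind these values lies the counting bound
\begin{equation}\label{eq:lower}
\sigma(m,n)\ \ge\ \frac{m}{m-2}\,(2^n-2).
\end{equation}
We claim no credit for \eqref{eq:lower}, but include a proof in Section~\ref{subsec:lower}. To our knowledge, the limit of $\sigma(m,n)/2^n$ has remained unknown for every $m\ge4$, and the eventual value of $\sigma(m,n)$ as $m$ grows has remained unknown for every $n\ge3$.

\subsection{Main results}

We answer both questions. In each case the bound \eqref{eq:lower} gives the truth.

\begin{theorem}\label{thm:voters}
For every $\varepsilon>0$ there is $n_0$ such that, for all $n\ge n_0$ and all $m\ge3$,
\[
\frac{m}{m-2}\,(2^n-2)\ \le\ \sigma(m,n)\ \le\ \Bigl(\frac{m}{m-2}+\varepsilon\Bigr)2^n .
\]
\end{theorem}

\begin{theorem}\label{thm:alternatives}
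For every $n\ge2$ there is $m_0$ such that $\sigma(m,n)=2^n-1$ for all $m\ge m_0$.
\end{theorem}

If society agrees with a voter on the $m-1$ consecutive pairs of that voter's ranking, then transitivity settles the other $\binom{m-1}{2}$ pairs. To approach \eqref{eq:lower}, almost every profile must yield this many new conclusions, whichever voter turns out to be the dictator. In Section~\ref{sec:tracks} we achieve this with sequences of cyclic profiles in which neighbors share one comparison. Theorem~\ref{thm:voters} follows in Section~\ref{sec:voters} from a covering theorem of Kahn.

Theorem~\ref{thm:alternatives} needs a different construction, given in Section~\ref{sec:alternatives}. Each pair of alternatives must divide the voters in all $2^n-2$ non-unanimous ways, so it has only one occurrence to spare. We use one master profile and two further profiles for each division of the voters into two camps. These two profiles list the rows and the columns of a sequence of grids.

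\subsection{Consequences}

Theorem~\ref{thm:voters} covers all large $n$. For each of the remaining $n$, Theorem~\ref{thm:alternatives} covers all but finitely many $m$. We therefore obtain a bound that is uniform in both parameters.

\begin{corollary}
There is an absolute constant $K$ such that $2^n-1\le\sigma(m,n)\le K2^n$ for all $m\ge3$ and $n\ge2$. Moreover, $\max_m\sigma(m,n)=(3+o(1))2^n$ and $\min_m\sigma(m,n)=2^n-1$.
\end{corollary}

\begin{remark}
We do not determine $\sigma(m,n)$ exactly for all $m$ and $n$, and we give no explicit values of $n_0$ and $m_0$. By \eqref{eq:lower}, the threshold in Theorem~\ref{thm:alternatives} satisfies $m_0\ge2^{n+1}-2$.
\end{remark}

%**********************************************************
\section{Preliminaries}

\subsection{Comparisons}

A \textbf{comparison} is a triple $(a,b,J)$ with distinct $a,b\in X$ and $J\subseteq N$, where $(a,b,J)$ is identified with $(b,a,N\setminus J)$. There are $\binom m2 2^n$ comparisons. The \textbf{split} of $(a,b,J)$ is $\{J,N\setminus J\}$, and $J$ and $N\setminus J$ are its \textbf{sides}. The comparison and its split are \textbf{trivial} if one side is empty. The comparison \textbf{occurs} in a profile if $J$ is the set of voters who rank $a$ above $b$. By independence, a rule gives the same verdict on $\{a,b\}$ in all profiles in which $(a,b,J)$ occurs.

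\begin{definition}
A rule $f$ on $\D$ \textbf{follows} voter $i$ on a nontrivial comparison $(a,b,J)$ if this comparison occurs in $\D$, and the verdict is $a\succ b$ when $i\in J$ and $b\succ a$ when $i\notin J$. By convention, every rule follows every voter on the trivial comparisons.

A domain $\D$ \textbf{controls} a set $S$ of comparisons if every rule on $\D$ follows some single voter on all of $S$.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $\D$ be a domain.
\begin{enumerate}[(1)]
\item\label{basic:super} If $\D$ controls the set of all comparisons, then $\D$ is super Arrovian.
\item\label{basic:restrict} Let $Y\subseteq X$. If the restrictions to $Y$ of the profiles in $\D$ include a domain that controls $S$, then $\D$ controls $S$.
\item\label{basic:path} Suppose that voter $i$ ranks $x_0>x_1>\dots>x_r$ in $p\in\D$. If a rule follows $i$ on the comparisons occurring in $p$ on the pairs $\{x_{j-1},x_j\}$, then it follows $i$ on those occurring in $p$ on all pairs $\{x_j,x_l\}$.
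\end{enumerate}
\end{lemma}

\begin{proof}
A rule on a larger domain restricts to a rule on $\D$, and by independence its verdicts are those of the restriction. This gives (1). By independence, a rule on $\D$ also induces a rule on the restricted profiles, which gives (2). Part (3) is transitivity, with the Pareto property supplying the verdicts on trivial comparisons.
\end{proof}

\subsection{The counting bound}\label{subsec:lower}

\begin{proof}[Proof of \eqref{eq:lower}]
Let $\D$ be super Arrovian, and let $c=(a,b,J)$ be nontrivial. We claim that $c$ occurs in some $p\in\D$ such that $a$ and $b$ are not consecutive in $p_1$. Suppose not. Add to $\D$ a profile in which $c$ occurs and voter $1$ ranks $a$ and $b$ consecutively. On the enlarged domain let $f(p)=p_1$, except that $a$ and $b$ are tied whenever $c$ occurs in $p$. This is a rule, and it has no dictator because one of its values has a tie. The claim follows.

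Each profile has $\binom{m-1}{2}$ pairs that are not consecutive for voter $1$. Hence $|\D|\binom{m-1}{2}\ge\binom m2(2^n-2)$.
\end{proof}

\subsection{Simple comparisons}

Fix a partition $N=N_1\sqcup N_2$ with $|N_1|=\lfloor n/2\rfloor$. A comparison is \textbf{simple} if one of its sides is contained in $N_1$ or in $N_2$. The usual decisive coalition argument \cite{Arrow} controls these comparisons with few profiles.

\begin{lemma}\label{lem:core}
For fixed $m$, there is a domain with $O(n2^{n/2})$ profiles that controls the set of simple comparisons.
\end{lemma}

\begin{proof}
Let $\mathcal J$ consist of the nonempty subsets of $N_1$ and of $N_2$. Fix three alternatives $a,b,c$. For every $J\in\mathcal J$ include the following profiles, with any unmentioned alternatives placed arbitrarily.
\begin{enumerate}[(i)]
\item All profiles in which the voters of $J$ share one order and the other voters share one order.
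\item If $|J|\ge2$ and $j=\min J$, a profile in which $J\setminus\{j\}$ ranks $bca$, voter $j$ ranks $cab$, and $N\setminus J$ ranks $abc$.
\item For $W\in\{J,N\setminus J\}$ and $i\notin W$, a profile in which $W$ ranks $cab$, voter $i$ ranks $bca$, and the others rank $cba$.
\end{enumerate}
Let $f$ be a rule on this domain. By (i) and Arrow's theorem for two voters, each split $\{J,N\setminus J\}$ with $J\in\mathcal J$ has a winning side, which prevails strictly in all comparisons with that split. One of $N_1,N_2$ wins, so there is a minimal winning $J\in\mathcal J$. If $|J|\ge2$, the complements of $J\setminus\{j\}$ and of $\{j\}$ win, and (ii) gives $a\succ b\succ c\succ a$. Hence $J=\{i\}$. A winning side $W$ with $i\notin W$ would give the same cycle in (iii). So $f$ follows $i$ on all simple comparisons.
\end{proof}

\begin{lemma}\label{lem:two}
For every comparison $c$ there are two profiles with the following property. If a rule on a domain containing them follows a voter on all simple comparisons, then it follows that voter on $c$.
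\end{lemma}

\begin{proof}
Let $c=(a,b,J)$, and let $x$ be a third alternative. Take a profile in which $c$ occurs, the voters of $N_1$ rank $x$ between $a$ and $b$, and those of $N_2$ rank $x$ above both. Its comparisons on $\{a,x\}$ and $\{b,x\}$ are simple, so Lemma~\ref{lem:basic}\eqref{basic:path} gives the assertion for voters in $N_1$. The second profile exchanges the roles of $N_1$ and $N_2$.
\end{proof}

\subsection{Fractional covers}

We use Kahn's weighted form of the covering theorem of Frankl--R\"odl \cite{FR} and Pippenger.

\begin{theorem}[\cite{Kahn}]\label{thm:Kahn}
For every integer $q\ge2$ and every $\gamma>0$ there is $\alpha>0$ with the following property. Let $H$ be a finite hypergraph whose edges have at most $q$ vertices, and let $w$ be a nonnegative weight on its edges. Suppose that the edges through any vertex have total weight at least $1$, and that the edges through any two distinct vertices have total weight at most $\alpha$. Then the vertices can be covered by at most $(1+\gamma)\sum_e w(e)$ edges.
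\end{theorem}

%**********************************************************
\section{Gluing cyclic profiles}\label{sec:tracks}

Place $k\ge3$ alternatives $0,1,\dots,k-1$ around a circle. The pairs $e_r=\{r,r+1\}$, read modulo $k$, are the \textbf{edges}, and the other pairs are the \textbf{chords}. For $0\le r<k$, let $\omega(r,0)$ be the order $r+1>r+2>\dots>r+k$, read modulo $k$, and let $\omega(r,1)$ be its reverse. The consecutive pairs of either order are the edges other than $e_r$. For labels $0\le a<b<k$, the order $\omega(r,\epsilon)$ ranks $b$ above $a$ exactly when
\begin{equation}\label{eq:bit}
\epsilon+[a\le r<b]\equiv1\pmod 2,
\end{equation}
where the bracket is $1$ if the condition holds and $0$ otherwise.

Fix $L\ge3$, and write $\bar s\in\{0,1\}$ for the parity of an integer $s$.

\begin{definition}[Tracks]
A \textbf{role} is a triple $(t,r,\epsilon)$ with $1\le t\le L$, $0\le r<k$ and $\epsilon\in\{0,1\}$. It determines $L$ orders $\omega(r_s,\epsilon_s)$, where
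\[
r_s=\begin{cases}\bar s,& s<t,\\ r,& s=t,\\ \overline{s-1},& s>t.\end{cases}
\]
We set $\epsilon_t=\epsilon$. The other $\epsilon_s$ are determined by requiring that the orders numbered $s$ and $s+1$ agree on the edge $e_{\bar s}$. Giving a role to each voter produces profiles $p^1,\dots,p^L$, which form a \textbf{track}.

A \textbf{slot} is a pair $(s,\{a,b\})$, where $(s,e_{\bar s})$ is identified with $(s+1,e_{\bar s})$ for $1\le s<L$. These $L-1$ shared slots are the \textbf{joints}. Each slot $u$ carries the comparison $c_u$ occurring on $\{a,b\}$ in $p^s$. The chords and joints are the \textbf{outputs}, and the remaining slots are the \textbf{inputs}. We use the same words for the comparisons they carry.
\end{definition}

The number of outputs is
\begin{equation}\label{eq:q}
q=L\cdot\frac{k(k-3)}2+L-1=L\binom{k-1}{2}-1 .
\end{equation}

\begin{example}
Let $k=4$ and $L=3$. The rows below give the orders of three voters.
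\[
\begin{array}{c|ccc}
\text{role} & p^1 & p^2 & p^3\\ \hline
(1,3,0) & 0123 & 1032 & 1230\\
(2,2,0) & 1032 & 3012 & 0321\\
(3,1,0) & 2301 & 0321 & 2301
\end{array}
\]
Every voter ranks $\{1,2\}$ alike in $p^1$ and $p^2$, and $\{0,1\}$ alike in $p^2$ and $p^3$. The outputs are these two joints and the six chords.
\end{example}

\begin{lemma}\label{lem:track}
If a rule on a domain containing a track follows voter $i$ on the inputs, then it follows $i$ on the outputs.
\end{lemma}

\begin{proof}
Let $i$ have role $(t,r,\epsilon)$. For $s<t$, each consecutive pair of $p^s_i$ is an input or the joint with $p^{s-1}$. By Lemma~\ref{lem:basic}\eqref{basic:path}, the rule follows $i$ throughout $p^1$, then throughout $p^2$, and so on up to $p^{t-1}$. For $s>t$, each consecutive pair of $p_i^s$ is an input or the joint with $p^{s+1}$, so the same argument applies to $p^L,p^{L-1},\dots,p^{t+1}$. The rule now follows $i$ on every edge of $p^t$, and hence throughout $p^t$.
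\end{proof}

A \textbf{random track} on a $k$-element set is obtained by labeling the alternatives uniformly at random and giving the voters independent uniform roles. Put
\[
\eta=2\Bigl(1-\frac1{Lk}\Bigr)^n .
\]

\begin{lemma}\label{lem:random}
In a random track, each $c_u$ is uniformly distributed over all comparisons. Conditionally on the value of $c_u$, the following hold.
\begin{enumerate}[(1)]
\item Two distinct slots carry the same split with probability at most $\eta$.
\item A slot other than $u$ carries any prescribed split with probability at most $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a slot $u$, let $\beta_u\in\mathbb Z/2$ be the left side of \eqref{eq:bit}, viewed as a function of the role. Changing $\epsilon$ reverses all $L$ orders. Hence $\beta_u$ is uniform and independent of $(t,r)$, which gives the first assertion. It also follows that $\beta_u+\beta_v$ depends only on $(t,r)$.

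We claim that $\beta_u+\beta_v$ is not constant when $u\ne v$. Suppose first that $u=(s,\{a,b\})$ and $v=(s,\{a',b'\})$, with $a<b$ and $a'<b'$. For $t=s$ the sum is $[a\le r<b]+[a'\le r<b']$. This vanishes at $r=k-1$, but not for all $r$.

If $u$ and $v$ lie in no common profile, we may assume that $u$ comes first. Let $p^s$ be the last profile containing $u$, and let $w\neq u$ be the joint of $p^s$ and $p^{s+1}$. For $t=s$ the indices $r_{s+1},\dots,r_L$ are fixed, so $\beta_w+\beta_v$ does not depend on $r$. By the first case, $\beta_u+\beta_w$ does depend on $r$. This proves the claim.

Now condition on the labeling and on $c_u$. The pairs $(t,r)$ of the voters remain independent and uniform. For distinct slots $v,w$, the vector of values of $\beta_v+\beta_w$ over the voters therefore takes any given value with probability at most $\eta/2$. Each event in (1) and (2) restricts such a vector to two values.
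\end{proof}

%**********************************************************
\section{Many voters}\label{sec:voters}

\subsection{Covering by tracks}

Different tracks may share inputs. We can therefore pay for a sparse set of comparisons by Lemma~\ref{lem:two}, and use only tracks whose inputs lie in that set.

\begin{proposition}\label{prop:cover}
Fix $k\ge3$, $0<\delta\le1$ and $\varepsilon>0$. Let $R$ be a random set of comparisons on $k$ alternatives. Suppose that $R$ contains each comparison with probability at most $\delta$, and that its parts belonging to different splits are independent. Then, with probability tending to $1$ as $n\to\infty$, there is a domain of size at most
\[
\Bigl(\frac{\delta k}{k-2}+\varepsilon\Bigr)2^n
\]
that controls the union of $R$ and the set of simple comparisons.
\end{proposition}

\begin{proof}
By adding comparisons independently, we may assume that each lies in $R$ with probability exactly $\delta$. Choose $L$ large and $\gamma\in(0,1)$ small so that, with $q$ as in \eqref{eq:q},
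\begin{equation}\label{eq:choice}
\frac{(1+\gamma)^2}{1-\gamma}\cdot\frac{\delta L\binom k2}{q}+2\gamma\Bigl(2\binom k2+1\Bigr)<\frac{\delta k}{k-2}+\varepsilon .
\end{equation}
Implied constants below may depend on $k,\delta,L,\gamma$. Let $V=\binom k2 2^n$. Let $S$ contain each comparison with probability $\gamma$, independently of the others and of $R$.

Call a track \emph{good} if its slots carry pairwise distinct splits, its inputs lie in $S$, and its outputs lie in $R$. A fixed track with distinct splits is good with probability $\theta=\gamma^h\delta^q$, where $h$ is the number of inputs. For an output slot $u$ and a comparison $c$, define
\[
Y=\Prob(\text{good}),\qquad Y_{u,c}=\Prob(\text{good}\mid c_u=c),
\]
where the probability is over a random track. Both are functions of $(R,S)$.

Condition on $c\in R$, and take two independent random tracks with $c_u=c$. By Lemma~\ref{lem:random}, with probability $1-O(\eta)$ all their splits are distinct, apart from the common split of $c$. Hence $Y_{u,c}$ has mean $\theta/\delta+O(\eta)$ and second moment $(\theta/\delta)^2+O(\eta)$. Its variance is thus $O(\eta)$. The same argument without conditioning shows that $Y$ has mean $\theta+O(\eta)$ and variance $O(\eta)$.

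The probability that a random track is good and has $c$ as an output is $V^{-1}\sum_uY_{u,c}$, summed over the output slots. Call $c\in R$ \emph{poor} if this is less than
\[
\lambda=(1-\gamma)\frac{q\theta}{\delta V}.
\]
By Chebyshev's inequality, the expected number of poor comparisons is $O(\eta V)$. With probability tending to $1$, there are therefore at most $\gamma2^n$ poor comparisons, and also $Y\le(1+\gamma)\theta$ and $|S|\le2\gamma V$. Fix such $R$ and $S$.

Form a hypergraph on the comparisons of $R$ that are not poor. Each good track contributes the set of its outputs that are not poor, with weight equal to its probability divided by $\lambda$. We discard empty edges and add the weights of equal edges. Every vertex has weight at least $1$. By Lemma~\ref{lem:random}, every pair of vertices has weight at most $q^2\eta/(V\lambda)=O(\eta)$. The total weight is at most $Y/\lambda$. For large $n$, Theorem~\ref{thm:Kahn} gives at most
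\[
\frac{(1+\gamma)^2}{1-\gamma}\cdot\frac{\delta V}{q}
\]
good tracks whose outputs cover all the vertices.

Let $\D$ consist of these tracks, the domain of Lemma~\ref{lem:core}, and the two profiles of Lemma~\ref{lem:two} for each comparison that is poor or lies in $S$. By \eqref{eq:choice}, it has the required size for large $n$. A rule on $\D$ follows some voter on the simple comparisons, and hence on $S$ and on the poor comparisons. By Lemma~\ref{lem:track}, it follows this voter on the rest of $R$.
\end{proof}

\subsection{Uniformity in the number of alternatives}

\begin{proof}[Proof of Theorem~\ref{thm:voters}]
The lower bound is \eqref{eq:lower}. Choose $k\ge3$ with $8/k\le\varepsilon$. For each of the finitely many $m<2k$, apply Proposition~\ref{prop:cover} on $m$ alternatives, with $\delta=1$ and $R$ the set of all comparisons.

Now let $m\ge2k$. Partition $X$ into blocks $B_1,\dots,B_r$, where $r\ge2$, the last block has size in $[k,2k)$, and the others have size $k$. Identify $B_1,\dots,B_{r-1}$ with a common set. For each nontrivial split, choose independently one uniform order of this set and one of $B_r$. Concatenate the ordered blocks to obtain an order of $X$. Take the two profiles in which one side of the split has this order and the other side has its reverse.

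This gives $2^n-2$ profiles, and every nontrivial comparison occurs in them. Let $R$ be the set of comparisons occurring on their consecutive pairs. By Lemma~\ref{lem:basic}, it suffices to add profiles that control $R$.

Let $R_j$ be the part of $R$ on $B_j\cup B_{j+1}$, so that $R=R_1\cup\dots\cup R_{r-1}$. Each $R_j$ satisfies the hypotheses of Proposition~\ref{prop:cover} with $\delta=2/k$, on between $2k$ and $3k$ alternatives. The sets $R_1,\dots,R_{r-2}$ are copies of one another, so only two distinct random sets are involved. For $n$ large in terms of $k$ alone, we can thus choose the orders so that every $B_j\cup B_{j+1}$ has a domain $\D_j$ that controls $R_j$ together with the simple comparisons, where
\[
|\D_j|\le\Bigl(\frac2k\cdot\frac32+\frac1k\Bigr)2^n=\frac4k\,2^n .
\]
The domains $\D_j$ with $j$ odd involve disjoint sets of alternatives, so they can all be realized as restrictions of at most $4\cdot2^n/k$ profiles on $X$. The same holds for $j$ even. Add both families.

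A rule on the resulting domain follows some voter $i_j$ on $R_j$ and on the simple comparisons in $B_j\cup B_{j+1}$. For distinct $a,b\in B_{j+1}$, the comparison $(a,b,\{i_j\})$ is simple and nontrivial, which forces $i_{j+1}=i_j$. Hence the domain controls $R$. Its size is at most $(1+8/k)2^n$.
\end{proof}

%**********************************************************
\section{Many alternatives}\label{sec:alternatives}

Throughout this section $n$ is fixed. Let $\Sp$ contain one side of each nontrivial split, so that $|\Sp|=2^{n-1}-1$. We will construct a master profile $z$ and two further profiles for each $J\in\Sp$.

When $J$ is fixed, we write $u\to v$ for the comparison $(u,v,J)$. We write $u\abv v$, and say that $u$ is \textbf{above} $v$, if $u\to v$ occurs in $z$. This is a strict partial order, whose chains we call \textbf{$J$-chains}. If $u\abv w\abv v$, then every voter ranks $w$ between $u$ and $v$ in $z$.

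\subsection{Grids}

Fix $J\in\Sp$ and an integer $C\ge5$. Consider the cells $(r,c)$ with $1\le r\le C+3$ and $1\le c\le C$. The \textbf{diagonal} of a cell is $r-c$. We mark two cells in each row and two in each column.
\begin{itemize}
\item The \textbf{row ends} of row $r$ are its cells on diagonals $-1,0$ if $r\le4$, and its cells on diagonals $3,4$ if $r\ge5$.
\item The \textbf{column ends} of a column are its cells on diagonals $1,2$.
\end{itemize}
There are $\ell\coloneqq\binom{C-1}{2}$ cells on diagonals at least $5$, and equally many on diagonals at most $-2$.

\begin{example}
For $C=5$, the array below shows the row ends ($\circ$), the column ends ($\bullet$), and the cells on diagonals at least $5$ ($+$) and at most $-2$ ($-$).
\[
\begin{array}{|ccccc|}\hline
\circ&\circ&-&-&-\\
\bullet&\circ&\circ&-&-\\
\bullet&\bullet&\circ&\circ&-\\
&\bullet&\bullet&\circ&\circ\\
\circ&\circ&\bullet&\bullet&\\
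+&\circ&\circ&\bullet&\bullet\\
+&+&\circ&\circ&\bullet\\
+&+&+&\circ&\circ\\ \hline
\end{array}
\]
\end{example}

\begin{definition}[Grids]\label{def:grid}
A \textbf{frame} is a $J$-chain of $4C+8$ alternatives. From top to bottom, its members are assigned to:
\begin{enumerate}[(1)]
\item the row ends on diagonal $4$ and then on diagonal $3$, each by increasing row;
\item an \textbf{upper terminal} $g'$, which occupies no cell;
\item the column ends on diagonal $2$ and then on diagonal $1$, each by decreasing column;
\item a \textbf{lower terminal} $g$, which occupies no cell;
\item the row ends on diagonal $0$ and then on diagonal $-1$, each by increasing row.
\end{enumerate}
A \textbf{load} is a $J$-chain of at most $\ell$ alternatives lying above the whole frame or below the whole frame. We place it in distinct cells on diagonals at least $5$ in the first case and at most $-2$ in the second, so that the diagonals weakly decrease from top to bottom. The alternatives placed in cells form a \textbf{grid} $G$.
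\end{definition}

Thus an alternative on a larger diagonal is always above one on a smaller diagonal. We associate two profiles on $G\cup\{g,g'\}$ with a grid.

In the \textbf{row profile}, the voters of $J$ rank $g$ first, then the rows in increasing order, and then $g'$. The other voters rank these $C+5$ blocks in the opposite order. Within a row all voters use one common order, which starts with the row end in an even column and finishes with the other row end.

In the \textbf{column profile}, the voters of $J$ rank $g'$ first, then the columns in decreasing order, and then $g$. The other voters rank these blocks in the opposite order. Within a column all voters use one common order, which starts with the column end in an even row and finishes with the other column end.

The common orders are otherwise arbitrary. In particular, a load of two alternatives can be put in one row or in one column. It can thus be ranked unanimously, in a prescribed direction, in whichever of the two profiles we choose.

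\begin{lemma}\label{lem:grid}
Let $G$ be a grid with terminals $g,g'$.
\begin{enumerate}[(1)]
\item\label{grid:cover} For distinct $u,v\in G$, the comparison $u\to v$ occurs in the row profile, in the column profile, or in $z$.
\item\label{grid:force} Consider a rule on a domain containing extensions of the row and column profiles. If it follows voter $i$ on $u\to v$ whenever $u\abv v$ lie in the frame, then it follows $i$ on every comparison occurring in these two profiles.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ is in an earlier row than $v$, then $u\to v$ occurs in the row profile. If $u$ is in a later column, it occurs in the column profile. Otherwise $u$ is on a larger diagonal, so $u\abv v$. This proves (1).

For (2), we apply Lemma~\ref{lem:basic}\eqref{basic:path} to the consecutive pairs of voter $i$. Consider the column profile first. Pairs within a column are unanimous. By the parity convention, the consecutive pair that joins columns $c+1$ and $c$ consists of two column ends on the same diagonal, whether or not $i\in J$. The end in column $c+1$ is above the other, so their comparison is among those in the hypothesis. The same is true of the pairs containing a terminal, because $g'$ is above all column ends and $g$ is below them. Hence the rule follows $i$ throughout the column profile.

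In the row profile, $g$ is above the ends of the first row, and $g'$ is below the ends of the last row. For $r\ne4$, the consecutive pair that joins rows $r$ and $r+1$ lies on one diagonal, and the end in row $r$ is above the other. The only remaining nontrivial comparison is $u\to v$, with $u$ an end of row $4$ and $v$ an end of row $5$. Here $u$ is in column $4$ or $5$, and $v$ is in column $1$ or $2$. So $u\to v$ also occurs in the column profile, which we have already treated.
\end{proof}

\subsection{The master profile}

\begin{lemma}\label{lem:connected}
There is a profile on a finite set $Z$ with $|Z|\ge2$ such that, for each nontrivial split, the pairs having that split form a connected graph on $Z$.
\end{lemma}

\begin{proof}
Let $B$ be the closed unit ball in $\mathbb R^n$. For $J\in\Sp$, let $O_J$ be the open orthant of vectors that are positive on $J$ and negative elsewhere. Join $x,y\in B$ if $x-y\in O_J\cup-O_J$. Every point has a neighbor. This is clear in the interior. For $x$ on the sphere, take $v\in O_J$ not orthogonal to $x$ and move slightly along $v$ or $-v$.

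The sets of neighbors are relatively open and cover $B$. Hence the components of the graph are relatively open, and the graph is connected. By compactness there is a finite set containing a neighbor of every point. Adding finitely many paths makes it a connected set $F_J$. Every superset of $F_J$ in $B$ then induces a connected graph. Take $Z=\bigcup_JF_J$, and let voter $i$ rank $Z$ by the $i$th coordinate, with ties broken arbitrarily.
\end{proof}

For $J\subseteq N$, the \textbf{$J$-sum} of a list of profiles on disjoint sets keeps the rankings within each set. The voters of $J$ rank the sets in the listed order, and the other voters rank them in the opposite order. We build $z$ in five stages.

\begin{enumerate}[(1)]
\item Start with one alternative and, for each $J\in\Sp$ in turn, pass to the $J$-sum of $2\ell$ copies. The result is a \textbf{cube}, indexed by $\{1,\dots,2\ell\}^{\Sp}$. Fixing all coordinates but the one indexed by $J$ gives a $J$-chain. Its odd-numbered members and its even-numbered members form two \textbf{$J$-strands}, each of size $\ell$.
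\item A \textbf{body} is the $N$-sum of $s$ cubes.
\item A \textbf{$J$-cluster} is the $J$-sum of three profiles. The first is the $N$-sum of an alternative $t$, a body, and an alternative $b$. The second is a single alternative, the \textbf{spacer}. The third is the $N$-sum of two alternatives $t'$ and $b'$. We call $t,b,t',b'$ the \textbf{corners}.
\item A \textbf{$J$-tower} is the $J$-sum of $6C+4$ such clusters, numbered $0,\dots,6C+3$ from the top. The first and last are \textbf{outer}, and the others are \textbf{inner}. Clusters $2C+1$ and $4C+2$ are the \textbf{ports}.
\item A \textbf{module} is the $N$-sum of one $J$-tower for each $J\in\Sp$. We obtain $z$ by replacing each point of the profile in Lemma~\ref{lem:connected} by a module. One module receives an additional summand, the \textbf{reserve}, which contains a copy of every profile on three alternatives.
\end{enumerate}

The total number of clusters is $\kappa=|Z|\,|\Sp|\,(6C+4)$. Since $\ell$ is quadratic in $C$, we may fix $C$ so that $\ell\ge2\kappa$. From now on, implied constants depend only on $n$. For every large $m$, we can choose $s$ and a reserve of size $O(1)$ so that $z$ has exactly $m$ alternatives. Each body then has $m/\kappa-O(1)$ alternatives.

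\subsection{Two profiles for each split}

Fix $J\in\Sp$. In this subsection, clusters, towers and strands mean $J$-clusters, $J$-towers and $J$-strands. Two modules, or their towers, are \textbf{adjacent} if one is above the other. By Lemma~\ref{lem:connected}, adjacency defines a connected graph. For each module, choose the tower of an adjacent module as its \textbf{host}.

We list the following disjoint loads, in the order given. Some of them are pairs with a prescribed direction.
\begin{enumerate}[(L1)]
\item For each cluster, one alternative of its body, called its \textbf{first marker}.
\item For each cluster, the pair with $b'$ over $t$ and the pair with $b$ over $t'$. The clusters are listed in the order in which a fixed voter of $J$ ranks them in $z$.
\item For clusters $Q\abv Q'$ such that both are in one tower or $Q'$ is the top of its tower, two pairs. Each has one alternative from the body of $Q$ and one from the body of $Q'$. One pair is directed with $Q$ over $Q'$, and the other with $Q'$ over $Q$.
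\item All strands of all cubes, grouped by module, with the alternatives used in (L1), (L3) and (L5) deleted. After these come, as singletons, all alternatives that lie in no cube and are not used in (L2).
\item For each cluster, one more alternative of its body, called its \textbf{last marker}.
\end{enumerate}
A load contained in one module is assigned to the host of that module. A pair in (L3) that meets two modules is assigned to the tower of $Q'$. In both cases the load is above, or below, all inner clusters of the tower to which it is assigned.

Join two ports if they lie in the same tower or in adjacent towers. This graph is connected. For any two joined ports there is a frame with its terminals in these ports, whose members lie in the bodies of distinct clusters. Indeed, in its own tower each port has $2C$ inner clusters directly above it and $2C$ directly below it, none of them a port. If both ports lie in one tower, we use only inner clusters of that tower.

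Choose a walk in this graph that takes, for each load in the listed order, one step between the two ports of the assigned tower. The other steps get the empty load. There are at most $m/\ell$ strands, grouped by module, and $O(1)$ other loads. So the walk can be chosen with
\[
T\le\frac m\ell+O(1)\le\frac m{2\kappa}+O(1)
\]
steps. Choose a frame for each step, so that consecutive frames share their terminal at the port where the steps meet, and the frames are otherwise disjoint. We avoid the alternatives used in (L1), (L3) and (L5), and delete the chosen alternatives from their strands. This is possible for large $m$, since each frame uses at most one alternative from each body.

We have partitioned $X$ into a sequence of blocks
\[
g_0,\ G_1,\ g_1,\ G_2,\ \dots,\ G_T,\ g_T,
\]
where $G_j$ is a grid with terminals $g_{j-1}$ and $g_j$. In the profile $p_J$, the voters of $J$ rank the blocks in this order and the others in the opposite order. In $q_J$ the two block orders are exchanged. If $g_{j-1}$ is the lower terminal of $G_j$, then $p_J$ restricts to the row profile of $G_j$ and $q_J$ to its column profile. Otherwise $p_J$ restricts to the column profile and $q_J$ to the row profile. We place each directed pair so that it is ranked unanimously in $p_J$, in its prescribed direction.

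\begin{proposition}\label{prop:neutral}
Let $f$ be a rule on a domain containing $z$, $p_J$ and $q_J$. Then there is $W\in\{J,N\setminus J\}$ such that $f$ follows every voter of $W$ on every comparison with split $\{J,N\setminus J\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: each pair of clusters $Q\abv Q'$ has a winning side.}
The corners of a cluster form a cycle
\[
t>b>t'>b'>t
\]
of unanimous rankings, which hold alternately in $z$ and in $p_J$. Suppose that an alternative $x$ has the same comparison in $z$ and in $p_J$ with each of these corners. If one corner $y$ satisfies $y\succsim x$, then its predecessor in the cycle is strictly preferred to $x$. Going around the cycle, all four corners are. Otherwise $x$ is strictly preferred to all four.

By the order of (L2), the corners of $Q$ lie in earlier blocks than those of $Q'$. So $u\to v$ occurs in both $z$ and $p_J$ for all corners $u$ of $Q$ and $v$ of $Q'$. Applying the observation to both clusters, we see that these sixteen verdicts are strict and favor the same cluster. In $z$, each body lies unanimously between the corners $t$ and $b$ of its cluster. Hence one side $W(Q,Q')\in\{J,N\setminus J\}$ prevails strictly in every comparison $u\to v$ with $u$ in the body of $Q$ and $v$ in the body of $Q'$.

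\smallskip
\emph{Step 2: the winning side is always the same.}
Let $Q\abv Q'$ be as in (L3), and let $Q''$ be a cluster below both. Take the last marker $x$ of $Q''$ and the directed pair $u\in Q$, $u'\in Q'$ with $u'$ over $u$. The comparisons $u\to x$ and $u'\to x$ occur in both $z$ and $p_J$. In $p_J$, the verdict $u\succ x$ implies $u'\succ x$. Thus $W(Q,Q'')=J$ implies $W(Q',Q'')=J$, and the oppositely directed pair gives the converse. If $Q''$ is above both, we argue in the same way with its first marker. Therefore
\begin{align}
W(Q,Q'')&=W(Q',Q'')&&\text{if } Q'\abv Q'',\label{eq:below}\\
W(Q'',Q)&=W(Q'',Q')&&\text{if } Q''\abv Q.\label{eq:above}
\end{align}
Applied to pairs $Q,Q'$ in one tower, these identities show that $W$ is constant on the pairs within a tower, and constant on the pairs between two adjacent towers. For two adjacent towers, take $Q$ to be an inner cluster of the upper one and $Q'$ to be the top of the lower one. Then \eqref{eq:below} and \eqref{eq:above} show that the three constants agree. By connectivity, $W(Q,Q')$ has a single value $W$.

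\smallskip
\emph{Step 3: the profiles $p_J$ and $q_J$.}
Let $i\in W$. The members of a frame lie in the bodies of distinct clusters. By Step 2 and Lemma~\ref{lem:grid}\eqref{grid:force}, the rule follows $i$ throughout all row and column profiles. Each consecutive pair of voter $i$ in $p_J$ or $q_J$ lies in some $G_j\cup\{g_{j-1},g_j\}$. Hence $f$ follows $i$ on every comparison occurring in $p_J$ or $q_J$.

\smallskip
\emph{Step 4: the remaining comparisons.}
If $u$ and $v$ lie in different blocks, then $u\to v$ occurs in $p_J$ or $q_J$. So suppose that $u\to v$ occurs in neither. Then $u$ and $v$ lie in one grid $G_j$, and $u\abv v$ by Lemma~\ref{lem:grid}\eqref{grid:cover}. If both belong to the frame, or if the load is of type (L3), they lie in the bodies of distinct clusters and Step 2 applies.

In the other cases, the load lies in one module and the frame in another. We find $w\notin G_j$ with $u\abv w\abv v$ as follows.
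\begin{itemize}
\item If $u,v$ belong to a strand, take $w$ from the strand of the other parity in the same chain.
\item If $u,v$ form a pair in (L2), take the spacer of their cluster.
\item If one belongs to the load and the other to the frame, take the spacer of the appropriate outer cluster of the host.
\end{itemize}
By Step 3, $f$ follows $i$ on $u\to w$ and on $w\to v$. Lemma~\ref{lem:basic}\eqref{basic:path}, applied in $z$, shows that it follows $i$ on $u\to v$.
\end{proof}

\subsection{Finding the dictator}

The last step is the familiar passage from neutrality to dictatorship within one rich profile, as in the single-profile versions of Arrow's theorem \cite{KN,Parks}.

\begin{proof}[Proof of Theorem~\ref{thm:alternatives}]
By \eqref{eq:lower}, we have $\sigma(m,n)>2^n-2$. For large $m$, let
\[
\D=\{z\}\cup\{p_J,q_J: J\in\Sp\},\qquad\text{so that}\qquad |\D|\le1+2(2^{n-1}-1)=2^n-1 .
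\]
Let $f$ be a rule on $\D$. Call $N$ winning, and for each nontrivial split call the side given by Proposition~\ref{prop:neutral} winning. Then $a\succ b$ in $f(z)$ exactly when the voters ranking $a$ above $b$ form a winning set.

Apply the same prescription to an arbitrary profile on three alternatives. The outcome is a linear order, because that profile has a copy in the reserve. So the prescription is a rule on the full domain for three alternatives, and by Arrow's theorem it has a dictator $i$. The winning sets are therefore exactly those containing $i$, and $f$ follows $i$ on every comparison. By Lemma~\ref{lem:basic}\eqref{basic:super}, $\D$ is super Arrovian.
\end{proof}

%**********************************************************
\begin{thebibliography}{9}

\bibitem{Arrow}
K.~J. Arrow, \emph{Social Choice and Individual Values}, 2nd ed., Wiley, New York, 1963.

\bibitem{Das}
S.~Dasgupta, On the size of minimum super Arrovian domains, \emph{SIAM J. Discrete Math.} \textbf{12} (1999), 524--534.

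\bibitem{FK}
P.~C. Fishburn and J.~S. Kelly, Super-Arrovian domains with strict preferences, \emph{SIAM J. Discrete Math.} \textbf{10} (1997), 83--95.

\bibitem{FR}
P.~Frankl and V.~R\"odl, Near perfect coverings in graphs and hypergraphs, \emph{European J. Combin.} \textbf{6} (1985), 317--326.

\bibitem{Kahn}
J.~Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} \textbf{8} (1996), 149--157.

\bibitem{KN}
M.~C. Kemp and Y.-K. Ng, On the existence of social welfare functions, social orderings and social decision functions, \emph{Economica} \textbf{43} (1976), 59--66.

\bibitem{Parks}
R.~P. Parks, An impossibility theorem for fixed preferences: a dictatorial Bergson--Samuelson welfare function, \emph{Rev. Econom. Stud.} \textbf{43} (1976), 447--450.

\end{thebibliography}

\end{document}
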